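\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sid}{\textsf{SID}}
\newcommand{\rn}[1]{\textup{[\textsc{#1}]}}
\newcommand{\kk}{\mathtt{k}}
\newcommand{\unit}{\mathtt{unit}}
\newcommand{\pair}{\mathtt{pair}}
\newcommand{\open}{\mathtt{open}}
\newcommand{\send}{\mathtt{send}}
\newcommand{\recv}{\mathtt{recv}}
\newcommand{\future}{\mathtt{future}}
\newcommand{\return}{\mathtt{return}}
\newcommand{\bind}{\mathtt{bind}}
\newcommand{\server}{\mathtt{server}}
\newcommand{\Unit}{\mathtt{Unit}}
\newcommand{\End}{\mathtt{end}}
\newcommand{\IO}{\mathtt{IO}\,}
\newcommand{\Split}[2]{\mathtt{split}~#1~\mathtt{as}~x,y~\mathtt{in}~#2}
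\newcommand{\bnd}{\mathbin{\texttt{>}\!\texttt{>=}}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\bl}{{\bullet}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\red}{\longrightarrow}
\newcommand{\vds}{\vdash_{\mathsf{S}}}
\newcommand{\Gs}{\Gamma_{\mathsf{srv}}}
\newcommand{\un}{\mathsf{un}}
\newcommand{\dom}{\mathsf{dom}}

\title{On Progress for Sessions and Infinite Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the progress theorem for \sid, the call-by-name calculus of sessions and futures of Severi, Padovani, Tuosto and Dezani-Ciancaglini. Each thread is typed in its own local time, and one graph invariant replaces both well-polarisation and the precedence between threads. The argument includes normalisation of expressions and closes a gap in the original proof of subject reduction.
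\end{abstract}

\section{Introduction}\label{sec:intro}

A program that transmits a stream is meant to run forever, so its correctness cannot be a matter of termination. We want instead that its threads never all wait for one another, and that none of them is caught in an unproductive loop. Severi, Padovani, Tuosto and Dezani-Ciancaglini~\cite{SPTD} obtain both guarantees by typing. Their calculus \sid\ has lazy evaluation, sessions created by a primitive $\open$, and a primitive $\future$ that runs an action in a new thread and uses the name of that thread in place of the result. Recursion is controlled by Nakano's modality~\cite{Nak}, where $\bl t$ is the type of a $t$ that can be used one step later.

The main result of~\cite{SPTD} is \emph{progress}. A process reachable from a well-typed program either reduces or has no threads left, and it can run forever only by executing $\open$ or $\future$ again and again. Two obstacles to proving this are visible in the process
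\begin{equation}\label{eq:ex}
x \Leftarrow \send~c^+~z
\quad\mid\quad
y \Leftarrow \recv~c^- \bnd \lambda w.\return~z
\quad\mid\quad
z \Leftarrow e
\end{equation}
in which threads $x$ and $y$ share a session $c$ and both mention the result of a third thread $z$.

The first obstacle is the topology. Deadlock freedom for sessions is often proved by showing that the threads form a forest, but \eqref{eq:ex} is a triangle. The solution of~\cite{SPTD} is \emph{well-polarisation}, a predicate that depends on how the parallel composition is bracketed, so that a new bracketing must be found as the process reduces. We use a graph with two kinds of links. Linear names, whether endpoints or thread names, give undirected edges. Thread names that may be copied give directed arcs. If $z$ may be copied, then \eqref{eq:ex} has an edge between $x$ and $y$ and two arcs into $z$, and hence no cycle. Reductions merge, divide or bypass vertices, and these operations create no cycles.

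The second obstacle is time. Take $c^+:{!}\Unit.\End$ and $z:\bl\Unit$ in \eqref{eq:ex}. The sender is then typed one step in the future, while $\recv~c^-$ can be typed in the present, with $\IO(\Unit\times\End)$. Communication replaces $\recv~c^-$ by $\return~\ang{z,c^-}$, which does not have that type. The communication case of~\cite[Appendix~C]{SPTD} passes over this point: it obtains the message at the delay of the sender and uses it at the delay of the receiver. We allow a negative number of $\bl$'s in front of a type. A derivation can then be moved in time in either direction, and every thread can be typed in its own present. Sender and receiver now agree on the type of a message, and the number of communications is bounded by counting the prefixes of each session type up to its first $\bl$.

\subsection*{Contributions and Outline.}
Sections~\ref{sec:calc} and~\ref{sec:typing} recall \sid\ and its types, and introduce negative delays as a proof device. The calculus and the hypotheses of the theorem are unchanged. Section~\ref{sec:expr} proves subject reduction and normalisation for expressions, using an interpretation of types that needs neither a separate index nor a rank. Section~\ref{sec:proc} proves one invariant (Theorem~\ref{thm:inv}) and reads progress from it (Theorem~\ref{thm:progress}). That section replaces well-polarisation, the re-bracketing lemmas, the metatheory of process typing and the precedence relation of~\cite[Sections~5.1--5.3, Appendices~B and~C]{SPTD}. No result of~\cite{SPTD} or of any other paper is assumed. Sections~\ref{sec:related} and~\ref{sec:concl} give the sources of the ideas and conclude.

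\section{The \sid\ Calculus}\label{sec:calc}

The definitions in this section and in Sections~\ref{sec:types}--\ref{sec:initial} are those of~\cite{SPTD}. A \emph{name} $u$ is a variable $x$, a shared channel $a$, or an \emph{endpoint} $c^p$ with polarity $p\in\{+,-\}$. The \emph{peer} of $c^p$ is the endpoint $c^{\co p}$ of opposite polarity. With $X$ ranging over variables and channels, the syntax of expressions, constants, processes and evaluation contexts is
\[
\begin{array}{r@{~~}c@{~~}l}
e &::=& \kk \mid u \mid \lambda x.e \mid e\,e \mid \Split{e}{e}\\
\kk &::=& \unit\mid\pair\mid\open\mid\send\mid\recv\mid\future\mid\return\mid\bind\\
P &::=& 0 \;\mid\; x\Leftarrow e \;\mid\; \server~a~e \;\mid\; (P\,|\,P) \;\mid\; (\nu X)P\\
\E &::=& [~]\mid \E\,e\mid\Split{\E}{e}\mid\open~\E\mid\send~\E\mid\recv~\E\mid\bind~\E\\
\Cx &::=& [~]\mid \Cx\bnd e
\end{array}
\]
Here $\ang{e,f}$ abbreviates $\pair~e~f$ and $e\bnd f$ abbreviates $\bind~e~f$. The process $x\Leftarrow e$ is a \emph{thread} with name $x$ and body $e$. A restriction $(\nu c)$ also binds $c^+$ and $c^-$.

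\begin{table}[t]
\caption{Reduction of expressions and processes.}\label{tab:red}
\smallskip\centering\small
\fbox{$\begin{array}{ll}
\rn{r-beta} & (\lambda x.e)\,f\red e\{f/x\}\\[2pt]
\rn{r-bind} & \return~e\bnd f\red f\,e\\[2pt]
\rn{r-split} & \Split{\ang{e_1,e_2}}{f}\red f\{e_1,e_2/x,y\}\\[8pt]
\rn{r-thread} & x\Leftarrow e\red x\Leftarrow f\qquad\text{if } e\red f\\[2pt]
\rn{r-open} & \server~a~e\mid x\Leftarrow\Cx[\open~a]\\
 & \qquad\red\server~a~e\mid(\nu c\,y)(x\Leftarrow\Cx[\return~c^+]\mid y\Leftarrow e\,c^-)\\[2pt]
\rn{r-comm} & x\Leftarrow\Cx[\send~c^p~e]\mid y\Leftarrow\Cx'[\recv~c^{\co p}]\\
 & \qquad\red x\Leftarrow\Cx[\return~c^p]\mid y\Leftarrow\Cx'[\return~\ang{e,c^{\co p}}]\\[2pt]
\rn{r-future} & x\Leftarrow\Cx[\future~e]\red(\nu y)(x\Leftarrow\Cx[\return~y]\mid y\Leftarrow e)\\[2pt]
\rn{r-return} & (\nu x)(x\Leftarrow\return~e\mid P)\red P\{e/x\}
\end{array}$}
\end{table}

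Table~\ref{tab:red} lists the reduction rules. The first three are closed under contexts $\E$. The others are closed under restriction, parallel composition and the structural congruence $\equiv$ of the $\pi$-calculus. An expression can be written in at most one way as a context $\E$ filled with a redex, so its reduction is deterministic. It is \emph{normal} if it does not reduce.

\section{Typing \sid}\label{sec:typing}

\subsection{Types}\label{sec:types}

Pre-types $t,s$ and pre-session types $T$ are the possibly infinite trees generated by
\[
t ::= \mathtt{B}\mid T\mid\ang T\mid t\times t\mid t\to t\mid t\multimap t\mid\IO t\mid\bl t
\qquad\quad
T ::= \End\mid{?}t.T\mid{!}t.T\mid\bl T
\]
where $\mathtt B$ ranges over basic types, including $\Unit$, and $\ang T$ is the type of a shared channel. The \emph{linear} pre-types form the least set that contains all ${?}t.T$, ${!}t.T$, $t\multimap s$ and $\IO t$, and that contains $\bl t$, $t\times s$ and $s\times t$ whenever it contains $t$. The other pre-types are \emph{unlimited}. One of them is $\bl^\infty$, the tree made only of $\bl$'s.

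\begin{definition}[Types]\label{def:types}
A pre-(session) type is a \emph{(session) type} if
\begin{enumerate}
\item in each subtree $t\to s$, if $s$ is unlimited then so is $t$;
\item in each subtree $t\multimap s$, the result $s$ is linear;
\item it has finitely many distinct subtrees;
\item each of its infinite paths meets infinitely many $\bl$'s.
\end{enumerate}
\end{definition}

The \emph{dual} of a session type is given by $\co\End=\End$, $\co{{?}t.T}={!}t.\co T$, $\co{{!}t.T}={?}t.\co T$ and $\co{\bl T}=\bl\co T$.

\subsection{Typing Rules for Expressions}

We write $\kk:t$ for the instances of the following schemata, where $n\ge0$. The \emph{arity} of a constant is the number of arrows displayed in its schema.
\[
\begin{array}{l@{\qquad}l}
\unit:\Unit & \future:\bl^n\IO t\to\IO\bl^n t\\
\return:t\to\IO t & \bind:\IO t\to f\multimap\IO s\quad\text{with $f=(t\multimap\IO s)$}\\
\open:\ang T\to\IO T & \pair:t\to s\multimap t\times s\quad\text{for $t$ linear}\\
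\send:{!}t.T\to t\multimap\IO T & \pair:t\to s\to t\times s\quad\text{for $t$ unlimited}\\
\recv:{?}t.T\to\IO(t\times T)
\end{array}
\]
An \emph{environment} $\Gamma$ is a finite map giving types to variables, types $\ang T$ to shared channels and session types to endpoints. It is unlimited, written $\un(\Gamma)$, if all its types are. The sum $\Gamma_1+\Gamma_2$ is the union of the two maps, and is defined when every common name has the same unlimited type in both. Table~\ref{tab:typ} defines the judgement $\Gamma\vds e:t$ of \sid.

\begin{table}[t]
\caption{Typing rules of \sid. Here $n\ge0$ and $\leadsto$ is either $\to$ or $\multimap$.}\label{tab:typ}
\smallskip\centering\small
\fbox{\begin{minipage}{0.96\textwidth}
\begin{mathpar}
\inferrule{\un(\Gamma)}{\Gamma,u:t\vds u:t}
\and
\inferrule{\un(\Gamma)\\ \kk:t}{\Gamma\vds\kk:t}
\and
\inferrule{\Gamma\vds e:t}{\Gamma\vds e:\bl t}~\rn{$\bl$I}
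\\
\inferrule{\Gamma,x:\bl^n t\vds e:\bl^n s\\ \un(\Gamma)\text{ if $\leadsto$ is $\to$}}{\Gamma\vds\lambda x.e:\bl^n(t\leadsto s)}
\and
\inferrule{\Gamma_1\vds e:\bl^n(t\leadsto s)\\ \Gamma_2\vds f:\bl^n t}{\Gamma_1+\Gamma_2\vds e\,f:\bl^n s}
\and
\inferrule{\Gamma_1\vds e:\bl^n(t_1\times t_2)\\ \Gamma_2,x:\bl^n t_1,y:\bl^n t_2\vds f:\bl^n s}{\Gamma_1+\Gamma_2\vds\Split{e}{f}:\bl^n s}
\end{mathpar}
\end{minipage}}
\end{table}

\subsection{Initial and Reachable Processes}\label{sec:initial}

Progress assumes typeability only of the starting process, which is closed and consists of one thread and some servers. For such a process, the process typing rules of~\cite{SPTD} unfold to the conditions below.\footnote{As printed, those rules have no way to discard the unused name $x$ from the environment. We let unlimited names be discarded, as the examples of~\cite{SPTD} require. This can only enlarge the class of initial processes.}

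\begin{definition}[Initial, Reachable and Final Processes]\label{def:initial}
A process is \emph{initial} if it is congruent to
\[
(\nu x\,a_1\cdots a_r)(x\Leftarrow f_0\mid\server~a_1~f_1\mid\cdots\mid\server~a_r~f_r)
\]
where, for some $\Gs=a_1:\ang{T_1},\dots,a_r:\ang{T_r}$, some $n\geq 0$ and unlimited types $t_0,\dots,t_r$,
\[
\Gs\vds f_0:\bl^n\IO t_0
\qquad\text{and}\qquad
\Gs\vds f_i:\co{T_i}\to\IO t_i\quad(1\le i\le r).
\]
A process is \emph{reachable} if an initial process reduces to it in zero or more steps. It is \emph{final} if it is congruent to a parallel composition of servers with their names restricted.
\end{definition}

\subsection{Negative Delays}

A \emph{timed type} $\tau,\sigma$ is a formal expression $\bl^n t$ with $n\in\mathbb Z$ and $t$ a type, subject to the identification $\bl^n(\bl t)=\bl^{n+1}t$. Types are the timed types $\bl^0t$. Call a type \emph{undelayed} if its root is not $\bl$. Each timed type other than $\bl^\infty$ is $\bl^n t$ for a unique undelayed $t$ and a unique $n$, its \emph{delay}. The \emph{shifts} of $\bl^nt$ are the timed types $\bl^m(\bl^nt)=\bl^{m+n}t$ with $m\in\mathbb Z$, and they are linear exactly when $t$ is. To \emph{advance} a timed type is to shift it by some $m\le0$.

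The judgement $\Gamma\vdash e:\tau$ is obtained from Table~\ref{tab:typ} as follows. Environments may contain any shifts of the types allowed before, the exponent $n$ ranges over $\mathbb Z$, and the first three rules are replaced by the two axioms
\begin{mathpar}
\inferrule{\un(\Gamma)\\ j\ge0}{\Gamma,u:\tau\vdash u:\bl^j\tau}
\and
\inferrule{\un(\Gamma)\\ \kk:t\\ n\in\mathbb Z}{\Gamma\vdash\kk:\bl^n t}
\end{mathpar}
The letters $t,s,T$ still denote ordinary types. Since \rn{$\bl$I} is gone, the last rule of a derivation is determined by the form of the expression.

\section{Properties of Typeable Expressions}\label{sec:expr}

We check that $\vdash$ extends $\vds$ and is preserved by reduction. We then describe normal expressions and prove normalisation.

\subsection{Subject Reduction for Expressions}

\begin{lemma}\label{lem:struct}
Let $\Gamma\vdash e:\tau$.
\begin{enumerate}
\item\label{it:shift} $\bl^m\Gamma\vdash e:\bl^m\tau$ for all $m\in\mathbb Z$.
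\item\label{it:weak} The judgement remains derivable if we advance types in $\Gamma$ or add unlimited names to $\Gamma$.
\item\label{it:delay} $\Gamma\vdash e:\bl\tau$. Consequently every judgement derivable for $\vds$ is derivable for $\vdash$.
\item\label{it:un} If $\tau$ is unlimited, then so is $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:shift}) Shift every judgement of the derivation by $m$.

(\ref{it:weak}) Both changes pass from conclusions to premises and are absorbed by the axioms.

(\ref{it:delay}) Shift by $1$ and advance $\bl\Gamma$ to $\Gamma$. So \rn{$\bl$I} is admissible, and the other rules of $\vds$ are instances of rules of $\vdash$.

(\ref{it:un}) By induction on $e$. For axioms and abstractions use the side conditions, noting that $\multimap$ types are linear. In an application with unlimited result, the arrow is $\to$ by Condition~2 of Definition~\ref{def:types} and the argument type is unlimited by Condition~1, so induction applies to both premises. In a $\mathtt{split}$, induction on the body shows that $\Gamma_2$, $t_1$ and $t_2$ are unlimited, and then it applies to the first premise.
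\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
If $\Gamma_1,x:\sigma\vdash e:\tau$ and $\Gamma_2\vdash f:\sigma$, then $\Gamma_1+\Gamma_2\vdash e\{f/x\}:\tau$ whenever the sum is defined.
\end{lemma}
\begin{proof}
By induction on $e$. If $e=x$, then $\un(\Gamma_1)$ and $\tau=\bl^j\sigma$ with $j\ge0$, and we use Lemma~\ref{lem:struct}(\ref{it:weak},\ref{it:delay}). Otherwise apply induction to the premises whose environment contains $x$, and then the same rule. If that rule needs $\sigma$ to be unlimited, because of a side condition or because $x$ is in both premises, then $\Gamma_2$ is unlimited by Lemma~\ref{lem:struct}(\ref{it:un}) and may take the place of $x:\sigma$.
\end{proof}

A constant takes all its arguments at the same delay. Precisely, suppose that $\Gamma\vdash\kk~e_1\cdots e_h:\tau$, with $h$ between $1$ and the arity of $\kk$. Since the delay of a timed arrow type is unique, there are $n\in\mathbb Z$ and an instance $\kk:s_1\leadsto\cdots\leadsto s_h\leadsto s$ such that
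\begin{equation}\label{eq:inv}
\tau=\bl^n s,\qquad \Gamma_i\vdash e_i:\bl^n s_i\quad(1\le i\le h),\qquad\Gamma=\Gamma_1+\cdots+\Gamma_h .
\end{equation}
The unlimited environment of $\kk$ has been absorbed into $\Gamma_1$ by Lemma~\ref{lem:struct}(\ref{it:weak}).

\begin{theorem}[Subject Reduction for Expressions]\label{thm:sr}
If $\Gamma\vdash e:\tau$ and $e\red e'$, then $\Gamma\vdash e':\tau$.
\end{theorem}
\begin{proof}
It is enough to replace the subderivation of the redex. For \rn{r-beta} use Lemma~\ref{lem:subst}. For \rn{r-split}, \eqref{eq:inv} gives the components of a pair of type $\bl^n(t_1\times t_2)$ the types $\bl^nt_1$ and $\bl^nt_2$, and we use Lemma~\ref{lem:subst} twice. For a redex $\return~e_1\bnd f$ of type $\bl^n\IO s$, \eqref{eq:inv} gives $e_1$ a type $\bl^nt$ and $f$ the type $\bl^n(t\multimap\IO s)$, and we use the application rule.
\end{proof}

An \emph{action} $\alpha$ is an expression $\open~a$, $\send~c^p~e$, $\recv~c^p$ or $\future~e$.

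\begin{lemma}[Normal Forms]\label{lem:nf}
Let $\Gamma\vdash v:\tau$, where $v$ is normal and not of the form $\E[x]$. Then $v$ and $\tau$ match one of the following rows.
\begin{center}\upshape
\begin{tabular}{ll}
$v$ & $\tau$ is a shift of\\\hline
$\unit$ & $\Unit$\\
a shared channel & a type $\ang T$\\
an endpoint & a session type\\
a pair & a product\\
an abstraction, or a constant with fewer arguments than its arity & an arrow type\\
$\return~e$ or $\Cx[\alpha]$ & a type $\IO t$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
By induction on $v$, noting that $\tau$ determines the row. Constants, names and abstractions are immediate. Induction applies to each proper subexpression $v'$ with $v=\E[v']$. Hence $v$ is not a $\mathtt{split}$, whose subject would be a pair. If $v=v'e$, then $v'$ has an arrow type and is not an abstraction, so $v$ is a constant with at most as many arguments as its arity. By \eqref{eq:inv} we are done if it has fewer, or if the constant is $\pair$, $\return$ or $\future$. In the remaining cases induction applies to the first argument. For $\open$, $\send$ and $\recv$ this shows that $v$ is an action. For $\bind$ the argument cannot be a $\return$, so it has the form $\Cx[\alpha]$, and then so does $v$.
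\end{proof}

\subsection{Normalisation of Expressions}

We adapt the realisability interpretation of~\cite{Nak,SPTD}, with the delay playing the part of the index.

\begin{definition}[Type Interpretation]
If $\tau$ is $\bl^\infty$ or has positive delay, then $\sem\tau$ is the set of all expressions. For undelayed $t$ and $n\le0$, the set $\sem{\bl^nt}$ consists of the expressions that have a normal form $v$ such that
\begin{enumerate}
\item if $t=s_1\leadsto s_2$, then $v\,f\in\sem{\bl^ms_2}$ whenever $n\le m\le0$ and $f\in\sem{\bl^ms_1}$;
\item if $t=s_1\times s_2$ and $v=\ang{f_1,f_2}$, then $f_1\in\sem{\bl^ns_1}$ and $f_2\in\sem{\bl^ns_2}$;
\item if $t=\IO s$ and $v=\return~f$, then $f\in\sem{\bl^ns}$.
\end{enumerate}
\end{definition}

Each recursive reference moves to a child of $t$ and does not lower the exponent. An infinite chain of references, all of delay at most $0$, would trace an infinite path in $t$ with at most $-n$ bullets. Condition~4 of Definition~\ref{def:types} excludes this, so the recursion is well founded.

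Call $v$ \emph{inert} if $\E[v]$ is normal for every $\E$. By the shape of the three redexes, names are inert, and so is $\Split{v}{f}$ when $v$ is normal and not a pair.

\begin{lemma}\label{lem:sem}
For every timed type $\tau$:
\begin{enumerate}
\item\label{it:exp} if $e\red e'$, then $e\in\sem\tau$ if and only if $e'\in\sem\tau$;
\item\label{it:mono} $\sem\tau\subseteq\sem{\bl\tau}$;
\item\label{it:inert} $\sem\tau$ contains all inert expressions.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~\ref{it:exp} holds because reduction is deterministic. The others follow by induction along the definition. In Item~\ref{it:mono} only negative delays matter; the arrow clause for $\bl\tau$ ranges over fewer $m$, and the other two clauses follow by induction. In Item~\ref{it:inert}, an inert $v$ is normal, it is neither a pair nor a $\return$, and each $v\,f$ is again inert.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
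Let $\Gamma\vdash e:\tau$ and let $\delta$ substitute for each variable $x\in\dom(\Gamma)$ an element of $\sem{\Gamma(x)}$. Then $\delta e\in\sem\tau$.
\end{lemma}
\begin{proof}
By induction on $e$, using Lemma~\ref{lem:sem} throughout. For a variable use Item~\ref{it:mono}, and for any other name use Item~\ref{it:inert}. Each remaining rule has an exponent $n$. We may assume $n\le0$, since otherwise $\sem\tau$ contains everything.

\emph{Application.} Use the arrow clause with $m=n$.

\emph{Abstraction}, with premise $\Gamma,x:\bl^nt\vdash e':\bl^ns$. Let $n\le m\le0$ and $f\in\sem{\bl^mt}$. Shifting gives $\bl^{m-n}\Gamma,x:\bl^mt\vdash e':\bl^ms$, and $\delta$ meets the hypothesis for $\bl^{m-n}\Gamma$ by Item~\ref{it:mono}. By induction $\sem{\bl^ms}$ contains $(\delta e')\{f/x\}$, and hence $(\lambda x.\delta e')\,f$.

\emph{Pair splitting}, $e=\Split{e_1}{e_2}$. By induction $\delta e_1\in\sem{\bl^n(t_1\times t_2)}$; let $v$ be its normal form. If $v=\ang{f_1,f_2}$, then $\delta e$ reduces to $(\delta e_2)\{f_1,f_2/x,y\}$, which is in $\sem\tau$ by induction. Otherwise $\delta e$ reduces to an inert expression.

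\emph{Constants.} Each constant is normal, which settles $\unit$. For the others, take arguments in the interpretations of their types at exponents at most $0$. The first argument of $\open$, $\send$, $\recv$ and $\bind$ has a normal form, because its type in the schema is undelayed. Thus all partial applications have normal forms, and it remains to check full applications. By Item~\ref{it:mono} we may take all arguments at the exponent $m\le0$ of the last one. The expressions $\ang{e_1,e_2}$ and $\return~e_1$ satisfy their clauses by the choice of arguments. A full application of $\future$, $\open$, $\send$ or $\recv$ has a normal form that is not a $\return$, which is enough for an $\mathtt{IO}$ type. The same holds for $\bind~e_1~e_2$, unless $e_1\in\sem{\bl^m\IO t}$ has a normal form $\return~f$. In that case $f\in\sem{\bl^mt}$, and $\bind~e_1~e_2$ reduces to $e_2\,f\in\sem{\bl^m\IO s}$.
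\end{proof}

\begin{theorem}[Normalisation]\label{thm:norm}
If $\Gamma\vdash e:\tau$ and $\tau\ne\bl^\infty$, then $e$ has a normal form.
\end{theorem}
\begin{proof}
Shift the judgement so that $\tau$ has delay $0$. Variables are inert, so Lemma~\ref{lem:sound} applies to the identity substitution and gives $e\in\sem\tau$.
\end{proof}

\section{Properties of Reachable Processes}\label{sec:proc}

Fix an initial process, with the notation of Definition~\ref{def:initial}. A \emph{configuration} is a closed process made of its servers and finitely many threads with distinct names. We move all restrictions to the top and leave them implicit. Rule \rn{r-return} then deletes a thread and substitutes its result in the other threads. The servers never change, because their bodies have no free variables.

\subsection{Acyclic Local Typings}

\begin{definition}[Local Typing]\label{def:local}
A \emph{local typing} of a configuration consists of an environment $\Sigma$ of ordinary types and, for each thread $x\Leftarrow e_x$, a derivable judgement
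\[
\Gamma_x\vdash e_x:\IO\Sigma(x).
\]
We say that $x$ \emph{holds} the names in $\dom(\Gamma_x)$, and we call a name linear or unlimited according to its type in $\Sigma$. We require that
\begin{enumerate}
\item $\Sigma$ consists of $\Gs$, a type for each thread name, and dual session types for some pairs of peer endpoints;
\item if $x$ holds $u$, then $u\in\dom(\Sigma)$ and $\Gamma_x(u)$ is a shift of $\Sigma(u)$;
\item each linear name has exactly one holder.
\end{enumerate}
\end{definition}

Every body is thus typed with delay $0$. Different threads agree on the type of a name, but need not agree on its delay.

\begin{definition}[Graph]
The \emph{graph} of a local typing has the threads as vertices and the following \emph{links}:
\begin{enumerate}
\item for each pair of linear peer endpoints, an undirected \emph{edge} between their holders;
\item for each linear thread name $y$, an undirected \emph{edge} between $y$ and its holder;
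\item for each unlimited thread name $y$, a directed \emph{arc} to $y$ from each of its holders.
\end{enumerate}
A \emph{cycle} is a nonempty closed walk that follows arcs forwards and edges in either direction, and that uses no edge twice. In particular a loop is a cycle, and so are two parallel edges. The graph and the typing are \emph{acyclic} if there is no cycle.
\end{definition}

Deleting links preserves acyclicity, and we do so without comment. Three more operations are needed.

\begin{lemma}\label{lem:graph}
The following operations preserve acyclicity.
\begin{enumerate}
\item \emph{Merging} along an edge: delete the edge and identify its two ends.
\item \emph{Dividing} a vertex $x$: replace it by two vertices joined by at most one new link; attach each edge at $x$ and each arc into $x$ to one of them, and each arc out of $x$ to one or both.
\item \emph{Bypassing} a vertex $x$: delete it, and add an arc $y\to z$ for each pair of arcs $y\to x\to z$.
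\end{enumerate}
\end{lemma}
\begin{proof}
In each case we turn a cycle of the new graph into a cycle of the old one.

(1) Shorten the cycle so that it passes at most once through the merged vertex. If it arrives at one end of the deleted edge and leaves from the other, insert that edge.

(2) Identify the two vertices and omit the new link from the walk. No edge has been duplicated, so none is repeated. The walk remains nonempty, because the new link alone carries no cycle.

(3) Replace each added arc by the two arcs it came from.
\end{proof}

For a session type $T$, let $|T|$ be the number of prefixes ${?}t$ and ${!}t$ that precede its first $\bl$ or $\End$:
\[
|{?}t.T|=|{!}t.T|=1+|T|\qquad\qquad|\bl T|=|\End|=0 .
\]
This is finite by Condition~4 of Definition~\ref{def:types}. Negative delays are ignored, that is, $|\bl^{n}T|=|T|$ for undelayed $T$ and $n<0$. The \emph{weight} of a local typing is the sum of $|\Gamma_x(u)|$ over all threads $x$ and all endpoints $u$ held by $x$. Unlimited endpoints contribute $0$, since their types are $\bl^\infty$ or shifts of $\End$.

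\subsection{Subject Reduction for Reachable Processes}

\begin{theorem}[Invariance]\label{thm:inv}
The initial process has an acyclic local typing. If a configuration $P$ has an acyclic local typing and $P\red P'$, then $P'$ is a configuration with an acyclic local typing. The latter can be chosen with the same weight after \rn{r-thread} and with smaller weight after \rn{r-comm}.
\end{theorem}
\begin{proof}
For the initial process take $\Sigma=\Gs,x:t_0$ and the judgement $\bl^{-n}\Gs\vdash f_0:\IO t_0$, given by Lemma~\ref{lem:struct}(\ref{it:delay},\ref{it:shift}). The graph has no links.

For reductions we use two observations. First, if $\Gamma\vdash\Cx[e]:\IO t$, then repeated use of \eqref{eq:inv} for $\bind$ gives $\Gamma=\Gamma_{\Cx}+\Gamma'$ and $\Gamma'\vdash e:\IO s$, again with delay $0$. Replacing this subderivation by one of $\Gamma''\vdash f:\IO s$ gives $\Gamma_{\Cx}+\Gamma''\vdash\Cx[f]:\IO t$, provided the sum is defined.

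Second, environments taken from two different threads can always be added, even after a shift. A common name is unlimited and its two types are shifts of each other, so by Lemma~\ref{lem:struct}(\ref{it:weak}) we first advance the later type to the earlier one. Linear names are not affected.

We now go through the rules, mentioning only what changes.

\smallskip\noindent\emph{Case} \rn{r-thread}. By Theorem~\ref{thm:sr} we keep all the environments.

\smallskip\noindent\emph{Case} \rn{r-open}. Thread $x$ holds $a$, so $a=a_i$ for some $i$ and the hole of $\Cx$ has type $\IO T_i$. The names of $\Gamma_x$ outside $\Gamma_{\Cx}$ are unlimited. Add $c^+:T_i$, $c^-:\co{T_i}$ and $y:t_i$ to $\Sigma$, and use
\[
\Gamma_{\Cx},c^+:T_i\vdash\Cx[\return~c^+]:\IO\Sigma(x)
\qquad\qquad
\Gs,c^-:\co{T_i}\vdash f_i\,c^-:\IO t_i .
\]
The name $y$ needs no holder, because $t_i$ is unlimited. In the graph, $x$ is divided into $x$ and $y$, which are joined by an edge if $T_i$ is linear.

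\smallskip\noindent\emph{Case} \rn{r-future}. We have $\Gamma_x=\Gamma_{\Cx}+\Gamma$ with $\Gamma\vdash e:\bl^n\IO t$, and the hole has type $\IO\bl^nt$. Add $y:t$ to $\Sigma$, and use
\[
\Gamma_{\Cx},y:\bl^nt\vdash\Cx[\return~y]:\IO\Sigma(x)
\qquad\qquad
\bl^{-n}\Gamma\vdash e:\IO t .
\]
Again $x$ is divided into $x$ and $y$, and the new link is that of the name $y$. Only outgoing arcs are duplicated, because the names common to $\Gamma_{\Cx}$ and $\Gamma$ are unlimited.

\smallskip\noindent\emph{Case} \rn{r-comm}. Apart from unlimited names that we can drop, \eqref{eq:inv} gives
\[
\Gamma_x=(\Gamma_{\Cx}+\Gamma),\;c^p:\bl^{-i}({!}t.T)
\qquad
\Gamma_y=\Gamma_{\Cx'},\;c^{\co p}:\bl^{-j}({?}t'.T')
\qquad
\Gamma\vdash e:t
\]
with $i,j\ge0$, and the two holes have types $\IO T$ and $\IO(t'\times T')$. Since $\Sigma(c^p)$ and $\Sigma(c^{\co p})$ are dual, $t'=t$ and $T'=\co T$. Reset $\Sigma(c^p)$ to $T$ and $\Sigma(c^{\co p})$ to $\co T$, and use
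\begin{align*}
\Gamma_{\Cx},\;c^p:T&\vdash\Cx[\return~c^p]:\IO\Sigma(x)\\
(\Gamma_{\Cx'}+\Gamma),\;c^{\co p}:\co T&\vdash\Cx'[\return~\ang{e,c^{\co p}}]:\IO\Sigma(y).
\end{align*}
In the graph, $x$ and $y$ are merged along the edge of $c$ and then divided again, with a new edge if $T$ is linear. Each endpoint of $c$ loses one prefix. Every other linear endpoint keeps its timed type, even when it moves from $x$ to $y$. So the weight decreases by $2$.

\smallskip\noindent\emph{Case} \rn{r-return}. We have $\Gamma_x\vdash e:t$ with $t=\Sigma(x)$. The graph has no loop, so $x$ does not hold itself and is not free in $e$. If $y$ holds $x$, then $\Gamma_y=\Gamma,x:\bl^mt$ for some $m\in\mathbb Z$. Shifting the judgement for $e$ by $m$ and applying Lemma~\ref{lem:subst} gives
\[
\Gamma+\bl^m\Gamma_x\vdash e_y\{e/x\}:\IO\Sigma(y).
\]
Remove $x$ from $\Sigma$. If $t$ is linear, the unique holder of $x$ takes over all the names held by $x$, and the two vertices are merged along the edge of the name $x$. If $t$ is unlimited, then so is $\Gamma_x$ by Lemma~\ref{lem:struct}(\ref{it:un}). Hence no linear name is copied or lost, no edge meets $x$, and $x$ is bypassed.

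\smallskip
In each case the conditions of Definition~\ref{def:local} hold by construction, and Lemma~\ref{lem:graph} gives acyclicity.
\end{proof}

\subsection{Progress of Reachable Processes}

\begin{theorem}[Progress]\label{thm:progress}
Let $P$ be a reachable process.
\begin{enumerate}
\item\label{it:df} Either $P$ reduces or $P$ is final.
\item\label{it:inf} Every infinite reduction sequence from $P$ uses \rn{r-open} or \rn{r-future} infinitely often.
\item\label{it:must} If $P$ has an infinite reduction sequence, then $P$ reduces in finitely many steps to a process that can reduce, and can do so only by \rn{r-open} or \rn{r-future}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:inv}, $P$ has an acyclic local typing.

(\ref{it:df}) A configuration without threads is final. Suppose that $P$ has a thread and does not reduce. All bodies are then normal. None of them is $\return~e$ or $\Cx[\future~e]$, and none is $\Cx[\open~a]$, because every shared channel in $\Sigma$ has a server. By Lemma~\ref{lem:nf} each body has one of the forms
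\[
\E[y]\qquad\qquad\Cx[\send~c^p~e]\qquad\qquad\Cx[\recv~c^p].
\]
Each thread therefore waits on a thread name or a linear endpoint that it holds. Let it choose the link that this name gives it, which leads to $y$ or to the holder of $c^{\co p}$.

Follow the chosen links until a vertex recurs. The resulting closed walk leaves each of its vertices once. It is not a cycle, so some edge has been chosen by two different threads. The edge of a thread name can be chosen only by the single holder of that name. Hence the two threads wait on peer endpoints. Their types are dual up to a shift, so one thread sends and the other receives. Rule \rn{r-comm} applies, a contradiction.

(\ref{it:inf}) Suppose that from some point on an infinite sequence uses neither rule, and type its processes as in Theorem~\ref{thm:inv}. No more threads are created, so \rn{r-return} is used finitely often. Afterwards the weight never increases, so \rn{r-comm} is used finitely often. After that, the body of one of the finitely many threads reduces forever. Since reduction of expressions is deterministic, this contradicts Theorem~\ref{thm:norm}.

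(\ref{it:must}) By Item~\ref{it:inf} we can reduce $P$ until some body is $\Cx[\open~a]$ or $\Cx[\future~e]$. Then apply \rn{r-thread}, \rn{r-comm} and \rn{r-return} for as long as possible, which takes finitely many steps, again by Item~\ref{it:inf}. These steps change that body only by substitution, so it keeps its form and its action is still enabled at the end.
\end{proof}

\begin{remark}[Typeability in \sid]
The proof never returns to $\vds$, but it is easy to do so. A shortest closed chain of threads, each holding the next, would be a cycle. We can therefore list the threads of a reachable process so that each holds only earlier ones. Let $\Gamma$ agree with $\Sigma$ on channels and endpoints, and put $\Gamma(x)=\bl^{n_x}\Sigma(x)$, choosing the numbers $n_x\ge0$ in the listed order. Take $n_x$ so large that the derivation for $x$, shifted by $n_x$, has no negative exponent and gives each name $u$ held by $x$ a type $\bl^j\Gamma(u)$ with $j\ge0$. Advance these types to $\Gamma(u)$, and write the delay in each axiom as a sequence of applications of \rn{$\bl$I}. The result is
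\[
\Gamma|_{\dom(\Gamma_x)}\vds e_x:\bl^{n_x}\IO\Sigma(x)\qquad\text{with } x\notin\dom(\Gamma_x).
\]
These are the premises of the typing rule for threads in~\cite{SPTD}. Since peers have dual types and each linear name has one holder, the rules for parallel composition and restriction assemble them. So the conclusion of~\cite[Section~5.2]{SPTD}, that reachable processes are typeable, survives the gap noted in Section~\ref{sec:intro}.
\end{remark}

\section{Related Work}\label{sec:related}

The calculus, its type system and the statements of normalisation and progress are due to Severi, Padovani, Tuosto and Dezani-Ciancaglini~\cite{SPTD}. We know of no later proof of their progress theorem. Our termination argument keeps their three stages, which count threads, then communications, then evaluation steps. They count communications up to a global time bound extracted from the typing of all threads, whereas in local time the count stops at the first $\bl$. The lemmas on linearity and substitution follow~\cite{SPTD}, which builds on Gay and Vasconcelos~\cite{GV}. The realisability method for $\bl$ is Nakano's~\cite{Nak}; it is adapted to \sid\ in~\cite{SPTD} and developed for a pure calculus by Severi~\cite{Sev}.

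Moving judgements in time also has precedents. Nakano's system has a rule that removes one $\bl$ from a whole judgement. Krishnaswami and Benton~\cite{KB} annotate judgements with times, and the temporal session types of Das, Hoffmann and Pfenning~\cite{DHP} give each process a local time. Here times are integers and the types of a name in different threads may differ by any shift, so the invariant records no relation between the clocks of threads.

Deriving deadlock freedom from an acyclic graph of threads is a well-established method. It appears in the session dependency graphs of Carbone, Honda and Yoshida~\cite{CHY} and of Carbone and Debois~\cite{CD}. Lindley and Morris~\cite{LM} express acyclicity through the typing of parallel composition, which inspired well-polarisation. Fowler et al.~\cite{FKDLM} use hyper-environments to remove the dependence of that typing on bracketing. Closest to our argument are the connectivity graphs of Jacobs, Balzer and Krebbers~\cite{JBK}, who preserve acyclicity through local graph transformations and obtain progress by following what each party waits for. We take this plan from them. In all these works the graph is a forest once directions are forgotten, so the invariants do not apply as they stand to \eqref{eq:ex}. What we add is the separation of futures by linearity: linear ones behave like sessions, and unlimited ones give arcs that may be copied freely.

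\section{Conclusions}\label{sec:concl}

Progress of \sid\ follows from one invariant: every thread is typed in its own present, and the names held by the threads form an acyclic graph. Acyclicity excludes deadlock. The prefixes before the first $\bl$ bound the number of communications that can occur while no thread is created or finishes, and normalisation bounds the evaluation between them. We have not revisited confluence, nor the termination of typeable processes that are not reachable, both of which are also treated in~\cite{SPTD}. Neither is part of the progress theorem or needed for it.

\end{document}
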